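# A short proof of the equivariant $\mathcal O_2$-absorption theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce Suzuki's equivariant $\mathcal O_2$-absorption theorem for exact groups directly from Kirchberg's non-equivariant theorems and Kishimoto's lemma on outer automorphisms. The main step is an explicit isometry, obtained by averaging over words in the generators of $\mathcal O_2$. It replaces both the structure theory of central sequence algebras and the approximation theory of nuclear maps in the earlier proofs.

## 1. Introduction

Throughout, $G$ is a countable discrete group with identity $e$. All C\*-algebras and \*-homomorphisms are unital.

Let $\beta\colon G\curvearrowright B$ be an action. The Hilbert $B$-bimodule $\ell^2(G,B)$ has inner product $\langle\xi,\eta\rangle=\sum_g\xi_g^*\eta_g$ and carries the action $(\tilde\beta_h\xi)_g=\beta_h(\xi_{h^{-1}g})$. The action $\beta$ has the *quasi-central approximation property* (QAP) if there is a net $(\xi_i)$ in $\ell^2(G,B)$ with
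$$\langle\xi_i,\tilde\beta_g\xi_i\rangle\to1\quad(g\in G),\qquad \|b\xi_i-\xi_ib\|\to0\quad(b\in B).$$

An action $\alpha\colon G\curvearrowright A$ is *cocycle conjugate* to $\beta$ if there are an isomorphism $\theta\colon A\to B$ and unitaries $w_g\in B$ with
$$w_{gh}=w_g\beta_g(w_h),\qquad \theta\circ\alpha_g=\operatorname{Ad}(w_g)\circ\beta_g\circ\theta. \tag{1}$$
It is *strongly* cocycle conjugate to $\beta$ if one can also arrange that $w_g=\lim_n u_n\beta_g(u_n)^*$ for all $g$, for some sequence of unitaries $u_n\in B$.

We call $\beta$ *admissible* if $B\cong\mathcal O_2$ and:

- $\beta$ is pointwise outer, that is, $\beta_g$ is outer for every $g\ne e$;
- $\beta$ has the QAP;
- $\beta$ is equivariantly $\mathcal O_2$-absorbing, that is, cocycle conjugate to $\mathrm{id}_{\mathcal O_2}\otimes\beta$.

**Theorem** (Suzuki [Su]). *Let $G$ be a countable exact group and let $\delta\colon G\curvearrowright\mathcal O_2$ be admissible. For every action $\alpha$ of $G$ on a unital simple separable nuclear C\*-algebra $A$, the action $\alpha\otimes\delta$ is strongly cocycle conjugate to $\delta$.*

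### Previous proofs

The case of finite groups is due to Izumi [I], and that of amenable groups to Szabó [Sz1].

Suzuki's proof follows Szabó's. It shows that certain fixed point algebras of saturated actions are purely infinite and simple, and then applies K-theory and Connes's $2\times2$ matrix trick. It also has to prove that the QAP passes to the ultrapower.

The theorem has since been absorbed into two much more general theories. Gabe and Szabó [GS] classify amenable outer actions on Kirchberg algebras by $KK^G$-theory. Pagliero and Szabó [PS] classify amenable, isometrically shift-absorbing, equivariantly $\mathcal O_2$-stable actions by the induced action on the primitive ideal space.

The shortest earlier route known to me is to specialize the arguments of [GS, PS] to unital algebras and discrete groups. Before the QAP can be applied, that route needs three substantial results:

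1. The central sequence algebra of a unital Kirchberg algebra is purely infinite and simple [KP].
2. Outer automorphisms remain outer on that algebra ([N], [Sz1, Theorem 3.1]). Together with item 1 and Kishimoto's lemma, this gives isometric shift-absorption.
3. A non-equivariant uniqueness or approximate domination theorem for nuclear \*-homomorphisms.

### What is new

The new ingredient is Lemma 2. It replaces all three results by the single formula (5), which is checked using only the Cuntz relations. The formula contains a free isometry $z$, and Kishimoto's lemma is applied in $\mathcal O_2$ itself to choose $z$.

The resulting proof uses no saturated actions, model actions, strongly self-absorbing actions, equivariant McDuff theorem or K-theory. The QAP enters only through its definition.

The other steps adapt known ideas, and we prove them in full.

- Averaging against a QAP vector is Suzuki's idea [Su, Lemma 3.1]. It was developed for pairs of morphisms in [GS].
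- Passing from two isometries to a unitary is a Pełczyński-type decomposition, familiar in $\mathcal O_2$-stable classification (compare [KP, Lemma 1.12]).
- Embedding a crossed product into $\mathcal O_2$ to obtain morphisms is done in [Sz1].
- Elliott's intertwining argument was adapted to cocycle morphisms in [Sz2].

### Results we quote

We use the following classical results, all of which predate the equivariant theory.

**(A)** (Cuntz [C].) For every nonzero $a\in\mathcal O_2$ there are $b,d\in\mathcal O_2$ with $bad=1$. In particular $\mathcal O_2$ is simple. It is also nuclear.

**(B)** (Kishimoto [K, Lemmas 1.1 and 3.2].) Let $\sigma_1,\dots,\sigma_m$ be outer automorphisms of a simple C\*-algebra $B$, not necessarily distinct. Let $b_1,\dots,b_m\in B$ and $\varepsilon>0$. There is a positive $x\in B$ of norm one with $\|xb_k\sigma_k(x)\|<\varepsilon$ for all $k$.

**(C)** (Kirchberg; see [KP].) Every unital separable exact C\*-algebra embeds unitally into $\mathcal O_2$. If $A$ is unital, simple, separable and nuclear, then $A\otimes\mathcal O_2\cong\mathcal O_2$. In particular $\mathcal O_2^{\otimes\mathbb N}\cong\mathcal O_2$.

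**(D)** (See [BO, Theorem 10.2.9].) The reduced crossed product of an exact C\*-algebra by an exact discrete group is exact.

## 2. Conventions

**Morphisms.** Write $\lambda_g$ for the canonical unitaries of a crossed product. A *morphism* from $\alpha\colon G\curvearrowright A$ to $\beta\colon G\curvearrowright B$ is a \*-homomorphism of full crossed products
$$\Phi\colon A\rtimes_\alpha G\to B\rtimes_\beta G\qquad\text{with}\qquad \Phi(A\lambda_g)\subseteq B\lambda_g\quad(g\in G).$$
Put $\theta=\Phi|_A$ and $\Phi(\lambda_g)=w_g\lambda_g$. By the universal property, a morphism is the same as a \*-homomorphism $\theta\colon A\to B$ together with unitaries $w_g$ satisfying (1). The invertible morphisms are therefore exactly the cocycle conjugacies. Since each $B\lambda_g$ is closed, pointwise limits of morphisms are morphisms.

**Intertwiners.** Let $B_\infty=\ell^\infty(\mathbb N,B)/c_0(\mathbb N,B)$. We compute inside $(B\rtimes_\beta G)_\infty$, which contains both $B_\infty$ and $B\rtimes_\beta G$. By polar decomposition, an isometry in $B_\infty$ lifts to a sequence of isometries in $B$, and a unitary lifts to a sequence of unitaries.

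Given morphisms $\Phi,\Psi\colon\alpha\to\beta$, an *intertwiner* $\Phi\to\Psi$ is an element $v\in B_\infty$ with
$$\Psi(x)v=v\Phi(x)\qquad(x\in A\rtimes_\alpha G).$$
It suffices to check this on a self-adjoint generating set. Intertwiners can be composed, and $v^*$ is an intertwiner $\Psi\to\Phi$.

**Words.** A *Cuntz pair* is a pair of isometries whose range projections sum to $1$. Let $s_1,s_2$ be the Cuntz pair generating $\mathcal O_2$. For a word $\mu=\mu_1\cdots\mu_k$ in the letters $1,2$, put $|\mu|=k$ and $s_\mu=s_{\mu_1}\cdots s_{\mu_k}$, with $s_\emptyset=1$. If two words $\mu,\nu$ have different letters in some position, then $s_\mu^*s_\nu=0$.

**QAP vectors.** Let $(\xi_i)$ witness the QAP. Taking $g=e$ gives $\langle\xi_i,\xi_i\rangle\to1$. Expanding the inner product then gives $\|\tilde\beta_g\xi_i-\xi_i\|\to0$. After truncating and multiplying on the right by $\langle\xi_i,\xi_i\rangle^{-1/2}$, we may assume that the vectors are finitely supported and satisfy
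$$\langle\xi_i,\xi_i\rangle=1,\qquad\|\tilde\beta_g\xi_i-\xi_i\|\to0,\qquad\|b\xi_i-\xi_ib\|\to0. \tag{2}$$

## 3. Uniqueness of morphisms

In this section $\alpha$ is an arbitrary action on $\mathcal O_2$, the action $\beta\colon G\curvearrowright B$ is admissible, and $\Phi,\Psi\colon\alpha\to\beta$ are morphisms. We construct a unitary intertwiner $\Phi\to\Psi$, using outerness, the QAP and $\mathcal O_2$-absorption in turn.

First we restate Kishimoto's lemma with an isometry.

**Lemma 1.** *Let $b_1,\dots,b_m\in B$, $g_1,\dots,g_m\in G\setminus\{e\}$ and $\varepsilon>0$. There is an isometry $z\in B$ with $\|z^*b_k\lambda_{g_k}z\|<\varepsilon$ for all $k$.*

*Proof.* By (B), choose a positive $x\in B$ of norm one with $\|xb_k\lambda_{g_k}x\|=\|xb_k\beta_{g_k}(x)\|<\varepsilon/4$ for all $k$. Put $a=(x-\frac12)_+\neq0$. By (A), $ad$ is left invertible for some $d\in B$, so $z=ad\,|ad|^{-1}$ is an isometry.

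Let $f(r)=1/\max(r,\frac12)$. Then $xf(x)a=a$, so $z=xy$ with $y=f(x)z$ and $\|y\|\le2$. The estimate follows. ∎

**Lemma 2.** *There is an isometry $t\in B_\infty$ with*
$$\Psi(a)t=t\Phi(a)\quad(a\in\mathcal O_2),\qquad t^*\Psi(\lambda_g)t=0\quad(g\ne e).$$

*Proof.* Define a linear map $\rho\colon B\to B$ by
$$\rho(b)=\Psi(s_1)\,b\,\Phi(s_1)^*+\Psi(s_2)\,b\,\Phi(s_2)^*.$$
Its powers are $\rho^k(b)=\sum_{|\mu|=k}\Psi(s_\mu)b\Phi(s_\mu)^*$. For $j=1,2$, the Cuntz relations give
$$\begin{aligned}\Psi(s_j)b-b\Phi(s_j)&=(\rho(b)-b)\,\Phi(s_j),\\ \Psi(s_j^*)b-b\Phi(s_j^*)&=\Psi(s_j^*)\,(b-\rho(b)).\end{aligned} \tag{3}$$
So we look for isometries that are almost fixed by $\rho$. Since
$$\rho(b)^*\rho(b')=\sum_{j=1}^2\Phi(s_j)\,b^*b'\,\Phi(s_j)^*,$$
the map $\rho$ sends isometries to isometries and preserves orthogonality of ranges.

Fix $n\ge1$. As in Cuntz's use of aperiodic words [C], the isometry $c=s_1^ns_2$ satisfies
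$$c^*s_\mu c=0\qquad(1\le|\mu|\le n). \tag{4}$$
Indeed, the letter in position $n+1$ is $2$ in the word $1^n2$, and is $1$ in the word $\mu1^n2$.

Let $z\in B$ be any isometry and put $y=\Psi(c)z$. By (4),
$$y^*\rho^k(y)=\sum_{|\mu|=k}z^*\Psi(c^*s_\mu c)z\,\Phi(s_\mu)^*=0\qquad(1\le k\le n).$$
Applying powers of $\rho$, we see that $y,\rho(y),\dots,\rho^n(y)$ are isometries with pairwise orthogonal ranges. Hence
$$t_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}\rho^k(y)=\frac1{\sqrt n}\sum_{|\mu|<n}\Psi(s_\mu s_1^ns_2)\,z\,\Phi(s_\mu)^* \tag{5}$$
is an isometry. Whatever $z$ is, it satisfies
$$\|\rho(t_n)-t_n\|=n^{-1/2}\|\rho^n(y)-y\|\le2n^{-1/2}. \tag{6}$$

Now we choose $z$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $G\setminus\{e\}$. For $g\in F_n$,
$$t_n^*\Psi(\lambda_g)t_n=\frac1n\sum_{|\mu|,|\nu|<n}\Phi(s_\mu)\,z^*\,\Psi(c^*s_\mu^*\lambda_gs_\nu c)\,z\,\Phi(s_\nu)^*.$$
This sum has fewer than $4^n$ terms. The elements $\Psi(c^*s_\mu^*\lambda_gs_\nu c)$ lie in $B\lambda_g$ and do not depend on $z$. By Lemma 1 with $\varepsilon=4^{-n}$, we can choose $z$ so that
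$$\|t_n^*\Psi(\lambda_g)t_n\|\le1/n\qquad(g\in F_n).$$
This estimate, together with (3) and (6), shows that the class $t$ of $(t_n)$ has the required properties. ∎

**Lemma 3.** *There is an isometric intertwiner $\Phi\to\Psi$.*

*Proof.* Take $t$ from Lemma 2 and put $v_g=\Psi(\lambda_g)\,t\,\Phi(\lambda_g)^*$. These isometries lie in $B_\infty$, because $\Psi(\lambda_g)$ and $\Phi(\lambda_g)$ both lie in $B\lambda_g$. By Lemma 2 and the covariance relation,
$$v_g^*v_h=0\quad(g\ne h),\qquad\Psi(a)v_g=v_g\Phi(a)\quad(a\in\mathcal O_2).$$
The definition also gives $\Psi(\lambda_h)v_g=v_{hg}\Phi(\lambda_h)$ for all $g,h\in G$.

For finitely supported $\xi\in\ell^2(G,B)$, put $T\xi=\sum_gv_g\xi_g\in B_\infty$. Then $(T\xi)^*(T\xi)=\langle\xi,\xi\rangle$, so $T$ preserves norms. Writing $\Phi(\lambda_h)=w_h\lambda_h$, we obtain
$$\begin{aligned}\Psi(a)(T\xi)-(T\xi)\Phi(a)&=T\big(\Phi(a)\xi-\xi\Phi(a)\big),\\ \Psi(\lambda_h)(T\xi)-(T\xi)\Phi(\lambda_h)&=T\big(w_h\,\tilde\beta_h(\xi)-\xi w_h\big)\lambda_h.\end{aligned}$$
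Take $\xi=\xi_i$ as in (2). Each $T\xi_i$ is an isometry. Both right-hand sides tend to $0$, since $\Phi(a)$ and $w_h$ are fixed elements of $B$.

Enumerate the generating set $\{s_1,s_2,s_1^*,s_2^*\}\cup\{\lambda_g:g\in G\}$ as $x_1,x_2,\dots$, allowing repetitions. Given $m$, choose $i$ large, lift $T\xi_i$ to a sequence of isometries in $B$, and take a sufficiently late term. This gives an isometry $V_m\in B$ with
$$\|\Psi(x_k)V_m-V_m\Phi(x_k)\|<1/m\qquad(k\le m).$$
The class of $(V_m)$ is the required intertwiner. ∎

**Proposition 4.** *There are unitaries $u_n\in B$ with $u_n\Phi(x)u_n^*\to\Psi(x)$ for all $x\in\mathcal O_2\rtimes_\alpha G$.*

*Proof.* By admissibility and (C), there is an invertible morphism between $\beta$ and the action $\mathrm{id}\otimes\beta$ on $\mathcal O_2^{\otimes\mathbb N}\otimes B$. The generators of the $n$-th copy of $\mathcal O_2$ are asymptotically central in the crossed product of the latter action. Transporting them back gives a Cuntz pair $r_1,r_2\in B_\infty$ that commutes with $B\rtimes_\beta G$.

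Lemma 3, applied in both directions, gives isometric intertwiners $v\colon\Phi\to\Psi$ and $w\colon\Psi\to\Phi$. Define intertwiners
$$\begin{aligned}p_1&=vr_1\colon\ \Phi\to\Psi, &\qquad p_2&=1-vv^*+vr_2v^*\colon\ \Psi\to\Psi,\\ q_1&=1-ww^*+wr_1w^*\colon\ \Phi\to\Phi, &\qquad q_2&=wr_2\colon\ \Psi\to\Phi.\end{aligned}$$
All four are isometries, and
$$p_1p_1^*+p_2p_2^*=vr_1r_1^*v^*+(1-vv^*)+vr_2r_2^*v^*=1.$$
So $p_1,p_2$ is a Cuntz pair, and by the same computation so is $q_1,q_2$. Therefore $p_1q_1^*+p_2q_2^*$ is a unitary intertwiner $\Phi\to\Psi$. Lift it to a sequence of unitaries in $B$. ∎

## 4. Proof of the Theorem

Let $G$, $\delta$ and $\alpha\colon G\curvearrowright A$ be as in the Theorem, and put $\gamma=\alpha\otimes\delta$.

**Step 1: $\gamma$ is admissible.** By (C), $A\otimes\mathcal O_2\cong\mathcal O_2$. Equivariant $\mathcal O_2$-absorption passes from $\delta$ to $\gamma$ by tensoring the cocycle conjugacy with $\mathrm{id}_A$. If $(\xi_i)$ satisfies (2) for $\delta$, then $(1\otimes\xi_i)$ witnesses the QAP for $\gamma$.

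For outerness, suppose that $\gamma_g=\operatorname{Ad}(u)$. Then $u(1\otimes b)=(1\otimes\delta_g(b))u$ for all $b\in\mathcal O_2$. Choose $f\in A^*$ such that the slice $y=(f\otimes\mathrm{id})(u)$ is nonzero. Then $yb=\delta_g(b)y$ for all $b$. So $y^*y$ and $yy^*$ are central in $\mathcal O_2$, and both equal $\|y\|^21$. Hence $\delta_g=\operatorname{Ad}(y/\|y\|)$, which forces $g=e$.

**Step 2: there are morphisms in both directions.** Define $\Phi\colon\delta\to\gamma$ by
$$\Phi(b\lambda_g)=(1\otimes b)\lambda_g.$$
Since $G$ is exact, (D) and (C) give a unital embedding $\iota\colon A\rtimes_{\alpha,\mathrm r}G\to\mathcal O_2$. The covariant pair
$$a\otimes b\mapsto\iota(a)\otimes b,\qquad\lambda_g\mapsto(\iota(\lambda_g)\otimes1)\lambda_g$$
defines a morphism $\gamma\to\mathrm{id}_{\mathcal O_2}\otimes\delta$. Composing it with a cocycle conjugacy $\mathrm{id}_{\mathcal O_2}\otimes\delta\to\delta$ gives a morphism $\Psi\colon\gamma\to\delta$.

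**Step 3: Elliott's intertwining argument.** By a *conjugate* of a morphism we mean its composition with $\operatorname{Ad}(u)$, where $u$ is a unitary in the coefficient algebra of the target. Both $\delta$ and $\gamma$ are admissible. So by Proposition 4, every morphism $\delta\to\delta$ or $\gamma\to\gamma$ has conjugates converging pointwise to the identity.

Choose dense sequences $(x_k)_{k\ge1}$ in $\mathcal O_2\rtimes_\delta G$ and $(y_k)_{k\ge1}$ in $(A\otimes\mathcal O_2)\rtimes_\gamma G$. Starting from $\Phi_1=\Phi$, we can choose in turn conjugates $\Psi_1,\Phi_2,\Psi_2,\dots$ of $\Psi$ and $\Phi$ such that
$$\begin{aligned}\|\Psi_n\Phi_n(x)-x\|&<2^{-n}&&\text{for }x\in\{x_k,\ \Psi_{n-1}(y_k):k<n\},\\ \|\Phi_{n+1}\Psi_n(y)-y\|&<2^{-n}&&\text{for }y\in\{y_k,\ \Phi_n(x_k):k<n\}.\end{aligned}$$
For $n=1$ these conditions are empty.

Let $k<n$. Both $\Phi_n(x_k)$ and $\Phi_{n+1}(x_k)$ lie within $2^{-n}$ of $\Phi_{n+1}\Psi_n\Phi_n(x_k)$. Likewise, both $\Psi_n(y_k)$ and $\Psi_{n+1}(y_k)$ lie within $2^{-n}$ of $\Psi_{n+1}\Phi_{n+1}\Psi_n(y_k)$. All the maps are contractive, so $(\Phi_n)$ and $(\Psi_n)$ converge pointwise to morphisms. By the displayed estimates, the two limits are mutually inverse. Thus $\Theta=\lim_n\Phi_n$ is a cocycle conjugacy $\delta\to\gamma$.

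Write $\Phi_n=\operatorname{Ad}(u_n)\circ\Phi$ with unitaries $u_n\in A\otimes\mathcal O_2$. Since $\Phi(\lambda_g)=\lambda_g$, the cocycle of $\Theta$ is
$$\Theta(\lambda_g)\lambda_g^*=\lim_nu_n\lambda_gu_n^*\lambda_g^*=\lim_nu_n\gamma_g(u_n)^*.$$
So $\Theta$ is a strong cocycle conjugacy. Applying $\Theta^{-1}$ to $u_n^*\Theta(\lambda_g)u_n\to\lambda_g$ shows that $\Theta^{-1}\colon\gamma\to\delta$ is one too, with the unitaries $\Theta^{-1}(u_n^*)\in\mathcal O_2$. This proves the Theorem. ∎

In particular, any two admissible actions $\delta,\delta'$ of a countable exact group are strongly cocycle conjugate, since each is strongly cocycle conjugate to $\delta\otimes\delta'$. This is Suzuki's uniqueness theorem.
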